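\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Fil}{\mathsf{Fil}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\sop}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

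\begin{document}

\title[Periodicity in locally coherent exact categories]
{A short proof of periodicity \\ in locally coherent exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give short proofs of Positselski's two periodicity theorems for
locally coherent exact categories, in their full generality.
 Both are deduced from one elementary criterion for the acyclicity of
the complex of morphisms out of a directed colimit.
 No earlier periodicity theorem and no deconstructibility result is used.
 The preliminaries include a short proof of the classification of
locally $\kappa$-coherent exact structures for every regular
cardinal~$\kappa$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 In a short exact sequence of modules $0\rarrow M\rarrow L\rarrow M
\rarrow0$, good properties of $L$ sometimes pass to~$M$.
 If $L$ is projective and $M$ is flat, then $M$ is projective, as shown
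by Benson--Goodearl and Neeman~\cite{BG,Neem}.
 Over a coherent ring, $M$ is fp-projective whenever $L$ is, by a result
of \v Saroch and \v S\v tov\'\i\v cek~\cite{SarSt}.
 Over any ring, $M$ is cotorsion whenever $L$ is, by a result of Bazzoni,
Cort\'es-Izurdiaga, and Estrada~\cite{BCE}.

 Positselski~\cite{Plce} placed these \emph{periodicity theorems} in
the setting of \emph{locally coherent exact categories}, which are
the categories of ind-objects of small exact categories.
 His two main results, \cite[Theorems~7.1 and~7.6]{Plce}, appear below as
Theorems~\ref{first-thm} and~\ref{second-thm}.
 The former contains the first two assertions above, and the latter
contains the third.

 In~\cite{Plce}, the two theorems are obtained from~\cite{Pgen} along
separate routes.
 The first route follows Bazzoni, Hrbek, and Positselski~\cite{BHP}, who
use the Hill lemma to reduce to a pure version of Neeman's
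theorem~\cite{Neem,Sto}.
 It also requires the deconstructibility of the category of ind-objects.
 The second route passes through the cotorsion periodicity theorem of
Positselski and \v S\v tov\'\i\v cek~\cite{PS}.
 It requires the ind-objects to be closed under kernels of epimorphisms
in an ambient abelian category.

 Here we derive both theorems from a single statement,
Proposition~\ref{criterion}.
 It says that the acyclicity of the complexes $\Hom(X_i^\bu,D^\bu)$ passes
to the directed colimit of the~$X_i^\bu$, provided that the colimits of
all directed subdiagrams are termwise $\Ext^1$-orthogonal to~$D^\bu$.
 The proof is one induction on the size of the indexing set.
 Theorem~\ref{second-thm} follows at once.
 For Theorem~\ref{first-thm}, we apply the criterion to a family of
subcomplexes with finitely presentable terms, on which null-homotopies
can be written down by hand.

 Apart from basic homological algebra, we quote only the Gabriel--Quillen
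embedding (Proposition~\ref{gabriel-quillen}) and the standard lemmas
stated in the Appendix.
 Neeman's theorem, deconstructibility, and the theory of objects of type
$\mathrm{FP}_\infty$ are not needed.
 What remains of the Hill lemma is a short induction,
Lemma~\ref{cellular-lemma}(b), which is given in full.
 No result of~\cite{Plce,Pgen} is assumed.
 In particular, the classification of locally $\kappa$-coherent exact
structures~\cite[Theorem~2.7]{Plce} is proved again in
Theorem~\ref{structure-thm}.

 The individual steps have precedents.
 The use of the kernel of the morphism $\bigoplus X_i\rarrow\varinjlim X_i$
to prove closure under directed colimits comes from~\cite{Sto,Gil,BCE,PS}.
 Those arguments are the closest ones to Proposition~\ref{criterion}.
 What matters in our version is that it concerns one diagram, rather than
a class closed under directed colimits; this makes it applicable to
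periodicity of the projective kind as well.
 The general plan of recovering objects of cocycles from a null-homotopy
statement is that of~\cite{Neem,BHP}.
 Further sources are indicated next to the lemmas concerned.

\Section{Ind-Objects as Left Exact Functors} \label{embedding-secn}

 Let $\sE$ be an essentially small exact category~\cite{Bueh}, and let
$\sK$ be the category of left exact additive functors
$\sE^\sop\rarrow\Ab$.
 We regard $\sE$ as a full subcategory of $\sK$ via the Yoneda embedding.
 For the following classical facts, see~\cite[Section~A.7]{TT}
and~\cite[Appendix~A]{Bueh}.

\begin{prop} \label{gabriel-quillen}
\textup{(a)} The category\/ $\sK$ is a Grothendieck abelian category. \par
\textup{(b)} The subcategory\/ $\sE$ is closed under extensions
in\/~$\sK$, and its admissible short exact sequences are the short exact
sequences of\/ $\sK$ with terms in\/~$\sE$. \par
\textup{(c)} Given an epimorphism $Y\rarrow S$ in\/ $\sK$ with $S\in\sE$,
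there is a morphism $T\rarrow Y$ with $T\in\sE$ such that
the composition $T\rarrow S$ is an admissible epimorphism in\/~$\sE$.
\end{prop}

 Directed colimits in $\sK$ are computed pointwise.
 Hence the objects of $\sE$ are finitely presentable generators of~$\sK$.
 Taking the kernel of $T\rarrow S$ in part~(c), we obtain the next lemma.

\begin{lem} \label{pushout-lemma}
 Any short exact sequence\/ $0\rarrow X\rarrow Y\rarrow S\rarrow0$
in\/ $\sK$ with $S\in\sE$ is the pushout of a short exact sequence\/
$0\rarrow U\rarrow T\rarrow S\rarrow0$ in\/ $\sE$ along a morphism
$U\rarrow X$. \qed
\end{lem}

 Fix a regular cardinal~$\kappa$; the notation $\varinjlim_{(\kappa)}$
and $\sA_{<\kappa}$ is explained in the Appendix.
 The following argument is of a familiar kind; cf.~\cite{AT,Prev}.

\begin{lem} \label{extensions-lemma}
 Any short exact sequence\/ $0\rarrow X\rarrow Y\rarrow Z\rarrow0$
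in\/ $\sK$ with $X$, $Z\in\varinjlim_{(\kappa)}\sE$ is
a $\kappa$-directed colimit of short exact sequences in\/~$\sE$.
\end{lem}

\begin{proof}
 The short exact sequences in $\sE$ are finitely presentable objects of
the category of diagrams $\bu\to\bu\to\bu$ in~$\sK$, since finite limits
of sets commute with directed colimits.
 By Lemma~\ref{ind-lemma}, the class of their $\kappa$-directed colimits
is closed under $\kappa$-directed colimits.
 If $Z=\varinjlim Z_j$ is a $\kappa$-directed colimit with $Z_j\in\sE$,
then our sequence is the colimit of its pullbacks to the~$Z_j$.
 So we may assume that $Z\in\sE$.

 Present the sequence as the pushout of $0\rarrow U\rarrow T\rarrow Z
\rarrow0$ along $U\rarrow X$, as in Lemma~\ref{pushout-lemma}.
 Write $X$ as a $\kappa$-directed colimit of objects $X_i\in\sE$, and
factorize $U\rarrow X$ through some~$X_{i_0}$.
 The pushouts along $U\rarrow X_i$, \,$i\ge i_0$, are short exact
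sequences in $\sE$, and their colimit is the given sequence.
\end{proof}

 Following~\cite{Plce}, we call an exact structure on
a $\kappa$-accessible additive category $\sA$ \emph{locally
$\kappa$-coherent} when a sequence is admissible if and only if it is
a $\kappa$-directed colimit of admissible sequences with terms
in~$\sA_{<\kappa}$.
 For $\kappa=\aleph_0$, one says \emph{locally coherent}.

\begin{lem} \label{presentables-lemma}
 For any locally $\kappa$-coherent exact structure on\/ $\sA$, an extension
of two $\kappa$-presentable objects is $\kappa$-presentable.
\end{lem}

\begin{proof}
 Let $0\rarrow U\rarrow X\rarrow S\rarrow0$ be admissible, with
$U$, $S\in\sA_{<\kappa}$.
 Write it as a $\kappa$-directed colimit of admissible sequences
$0\rarrow U_i\rarrow T_i\rarrow S_i\rarrow0$ with terms in
$\sA_{<\kappa}$, and choose $i$ such that $S_i\rarrow S$ has a section.
 By~\cite[Proposition~3.1]{Bueh}, the pushout $U\sqcup_{U_i}T_i$ is
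isomorphic to the pullback $X\times_SS_i$.
 The pushout is $\kappa$-presentable, and $X$ is a retract of the pullback.
\end{proof}

\begin{thm} \label{structure-thm}
 Let\/ $\sA$ be a $\kappa$-accessible additive category.
 Restriction to\/ $\sE=\sA_{<\kappa}$ is a bijection from the locally
$\kappa$-coherent exact structures on\/ $\sA$ to the exact structures
on\/~$\sE$.
 For each such structure, $\sA$ is identified with the extension-closed
subcategory\/ $\varinjlim_{(\kappa)}\sE\subset\sK$, and its exact
structure is the one inherited from\/~$\sK$.
\end{thm}

\begin{proof}
 Restriction is well-defined by Lemma~\ref{presentables-lemma}, and
injective by the definition of local $\kappa$-coherence.
 Given an exact structure on $\sE$, identify $\sA$ with
$\varinjlim_{(\kappa)}\sE\subset\sK$ by Lemma~\ref{ind-lemma}.
 By Lemma~\ref{extensions-lemma}, this subcategory is closed under
extensions, so it inherits an exact structure.
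 By the same lemma and the exactness of directed colimits in $\sK$,
the admissible sequences are exactly the $\kappa$-directed colimits of
those in~$\sE$.
 This structure restricts to the given one by
Proposition~\ref{gabriel-quillen}(b), and hence it is locally
$\kappa$-coherent.
\end{proof}

\Section{An Acyclicity Criterion for Directed Colimits}

 In this section, $\sK$ can be any Grothendieck category.
 We write $\Hom(X^\bu,D^\bu)$ for the usual complex of abelian groups with
the terms $\prod_p\Hom_\sK(X^p,D^{p+n})$.
 It is acyclic if and only if all morphisms from shifts of $X^\bu$ to
$D^\bu$ are null-homotopic.

\begin{prop} \label{criterion}
 Let $D^\bu$ be a complex in\/ $\sK$, and let $(X_i^\bu)_{i\in I}$ be
a diagram of complexes indexed by a directed poset.
 For every (nonempty) directed subset $J\subset I$, put
$X_J^\bu=\varinjlim_{j\in J}X_j^\bu$.
 Assume that
\begin{enumerate}
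\item the complex\/ $\Hom(X_i^\bu,D^\bu)$ is acyclic for every $i\in I$;
\item $\Ext^1_\sK(X_J^p,D^q)=0$ for all directed $J\subset I$ and all
$p$, $q\in\mathbb Z$.
\end{enumerate}
 Then the complex\/ $\Hom(X_I^\bu,D^\bu)$ is acyclic.
\end{prop}

\begin{proof}
 Let $\Omega_J^\bu$ be the kernel of the epimorphism
$\bigoplus_{j\in J}X_j^\bu\rarrow X_J^\bu$, and put
$Q_J=\Hom(\Omega_J^\bu,D^\bu)$.
 By~(2), the sequence of complexes
\begin{equation} \label{main-sequence}
 0\rarrow\Hom(X_J^\bu,D^\bu)\rarrow
 \prod\nolimits_{j\in J}\Hom(X_j^\bu,D^\bu)\rarrow Q_J\rarrow0
\end{equation}
is exact.
 Its middle term is acyclic by~(1).
 So $\Hom(X_J^\bu,D^\bu)$ is acyclic if and only if $Q_J$ is.
 Moreover, for directed subsets $J\subset J'$, the restriction map
$Q_{J'}\rarrow Q_J$ is surjective, because it is induced by
the projection between the middle terms of~\eqref{main-sequence}.

 We prove that $Q_J$ is acyclic by induction on the cardinality of~$J$.
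 A finite $J$ has a greatest element~$j$, so $X_J^\bu=X_j^\bu$ and
(1)~applies.
 An infinite $J$ is the union of a continuous chain of directed subsets
$(J_\alpha)_{\alpha<\lambda}$ of smaller cardinality
(Lemma~\ref{iwamura}).
 Put $J_\lambda=J$.
 As directed colimits are exact, we have $\Omega_{J_\beta}^\bu=
\varinjlim_{\alpha<\beta}\Omega_{J_\alpha}^\bu$, and therefore
$Q_{J_\beta}=\varprojlim_{\alpha<\beta}Q_{J_\alpha}$, for every limit
ordinal $\beta\le\lambda$.
 Thus $Q_J$ is the limit of a continuous tower of surjections of acyclic
complexes.
 It is acyclic by Lemma~\ref{tower}.
\end{proof}

\Section{Complexes of Filtered Objects} \label{filtered-secn}

 From now on, $\sC$ is a locally coherent exact category,
$\sE=\sC_\fp$ is its subcategory of finitely presentable objects, and
$\sC=\varinjlim\sE\subset\sK$ is the embedding from
Theorem~\ref{structure-thm}.
 All Ext groups are taken in~$\sK$.
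 For a class $\sT\subset\sK$, let $\sT^{\perp_1}$ consist of all
$X\in\sK$ such that $\Ext^1(T,X)=0$ for every $T\in\sT$.
 Put $\sB=\sE^{\perp_1}$.

 An object $P\in\sK$ is \emph{filtered by\/ $\sE$} if it has a continuous
well-ordered chain of subobjects $(P_\alpha)_{\alpha\le\tau}$ with
$P_0=0$, \,$P_\tau=P$, and $P_{\alpha+1}/P_\alpha\in\sE$.
 The class $\Fil(\sE)$ of such objects is closed under extensions and
coproducts, as filtrations can be concatenated.
 The subcategory $\sC$ is closed under extensions and directed colimits
in $\sK$ and carries the inherited exact structure.
 Hence all the $P_\alpha$ belong to $\sC$, and filtrations by $\sE$ in
$\sK$ are the same as filtrations by $\sE$ in the exact category~$\sC$.

 The first lemma is standard; part~(c) is the construction of Eklof and
Trlifaj~\cite{ET}.

\begin{lem} \label{B-lemma}
\textup{(a)} An object $B\in\sK$ lies in\/ $\sB$ if and only if every
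morphism $U\rarrow B$ extends along every admissible monomorphism
$U\rarrow T$ in\/~$\sE$. \par
\textup{(b)} One has\/ $\Ext^1(F,B)=0=\Ext^2(F,B)$ for all
$F\in\Fil(\sE)$ and $B\in\sB$. \par
\textup{(c)} Every $X\in\sK$ embeds into an object $B\in\sB$ with
$B/X\in\Fil(\sE)$.
\end{lem}

\begin{proof}
 Part~(a) follows from the long exact sequence of Ext and
Lemma~\ref{pushout-lemma}.

 Part~(b): embed $B$ into an injective object~$H$ of~$\sK$.
 A morphism $U\rarrow H/B$ with $U\in\sE$ lifts to $H$, and then
extends along any monomorphism $U\rarrow T$.
 So $H/B\in\sB$.
 By Lemma~\ref{eklof}, both $\Ext^1(F,B)$ and
$\Ext^2(F,B)\simeq\Ext^1(F,H/B)$ vanish.

 Part~(c): put $X_0=X$.
 Let $X_{n+1}$ be the pushout of $X_n\longleftarrow\bigoplus U\rarrow
\bigoplus T$, where the sums range over all pairs, up to isomorphism,
of an admissible monomorphism $U\rarrow T$ in $\sE$ and a morphism
$U\rarrow X_n$.
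 Then $X_n\subset X_{n+1}$, and the quotient is a coproduct of objects
of~$\sE$.
 For $B=\varinjlim X_n$, we get $B/X\in\Fil(\sE)$.
 Any morphism $U\rarrow B$ with $U\in\sE$ factorizes through some $X_n$,
so $B\in\sB$ by~(a).
\end{proof}

 Fix a filtration $(P_\alpha)_{\alpha\le\tau}$ of an object
$P\in\Fil(\sE)$.
 For $N\subset P$, put
$$
 \gr_\alpha N=(N\cap P_{\alpha+1})/(N\cap P_\alpha)
 \,\subset\,\gr_\alpha P.
$$
 Call $N$ \emph{cellular} if, for each $\alpha<\tau$, either
$\gr_\alpha N=0$ or $\gr_\alpha N=\gr_\alpha P$.
 The next lemma is the part of Hill's argument~\cite{Hill,Sto0} that
we need.

\begin{lem} \label{cellular-lemma}
\textup{(a)} Cellular subobjects belong to\/ $\Fil(\sE)$, and directed
unions of cellular subobjects are cellular. \par
\textup{(b)} Any morphism $S\rarrow P$ with $S\in\sE$ factorizes through
a cellular subobject belonging to\/~$\sE$.
\end{lem}

\begin{proof}
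 Part~(a): directed unions commute with finite intersections in~$\sK$.
 So the chain $(N\cap P_\alpha)$ is continuous, and $\gr_\alpha$ preserves
directed unions.

 Part~(b): we show by induction on $\alpha$ that any morphism
$S\rarrow P_\alpha$ factorizes through a cellular $N\subset P_\alpha$
with $N\in\sE$.
 The case $\alpha=0$ is trivial, and the limit case holds because $S$ is
finitely presentable.
 Given $S\rarrow P_{\alpha+1}$, use Proposition~\ref{gabriel-quillen}(c)
to choose $S'\rarrow P_{\alpha+1}$ such that $S'\rarrow\gr_\alpha P$ is
an admissible epimorphism in~$\sE$.
 Consider the resulting morphism $t\colon T=S\oplus S'\rarrow
P_{\alpha+1}$.
 As $\sE$ is idempotent-complete, $T\rarrow\gr_\alpha P$ is also
an admissible epimorphism~\cite[Proposition~7.6]{Bueh}.
 Its kernel $U\in\sE$ satisfies $t(U)=t(T)\cap P_\alpha$.
 By induction, $t(U)$ is contained in a cellular $N'\subset P_\alpha$
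with $N'\in\sE$.
 Put $N=N'+t(T)$.
 Then $N\cap P_\alpha=N'$ by the modular law, and $N/N'=\gr_\alpha P$.
 Hence $N$ is cellular, and $N\in\sE$ by closure under extensions.
\end{proof}

 The following lemma is a version of a known property of pure acyclic
complexes of modules~\cite{Neem,Em}.
 Its two-step proof is in the spirit of the ghost arguments
in~\cite{Chr}.

\begin{lem} \label{homotopy-lemma}
 Let $Y^\bu$ be an acyclic complex in\/ $\sK$ whose objects of cocycles
$Z^n$ lie in\/ $\sB\cap\sC$.
 Then\/ $\Hom(S^\bu,Y^\bu)$ is acyclic for every complex $S^\bu$
in\/~$\sE$.
\end{lem}

\begin{proof}
 We first check a lifting property.
\begin{itemize}
\item[($*$)] Let $u\colon S'\rarrow S$ be a morphism in $\sE$, and let
$a\colon S\rarrow Y^{n+1}$ satisfy $da=0$ and $au=0$.
 Then $a=db$ for some $b\colon S\rarrow Y^n$ with $bu=0$.
\end{itemize}
 Indeed, $Z^{n+1}\in\varinjlim\sE$, while $S$ and $S'$ are finitely
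presentable.
 So $a$~factorizes as $S\rarrow T\rarrow Z^{n+1}$, where $T\in\sE$ and
the composition $S'\rarrow S\rarrow T$ is zero.
 The morphism $T\rarrow Z^{n+1}$ lifts to $Y^n$, since $Z^n\in\sB$.
 This proves~($*$).

 Let $f\colon S^\bu\rarrow Y^\bu$ be a morphism of complexes.
 We apply~($*$) in each degree, taking for~$u$ the differential of $S^\bu$
or zero.
 Applied to $df$, it gives a graded map $g$ with $dg=df$ and $gd=0$.
 Applied to $f-g$, it gives $h$ with $dh=f-g$.
 The morphism of complexes $f'=f-dh-hd=g-hd$ satisfies $df'=f'd=0$.
 So ($*$)~gives $k$ with $dk=f'$ and $kd=0$, and we obtain
$$
 f=d(h+k)+(h+k)d.
$$
 The same reasoning applies to all the shifts of~$S^\bu$.
\end{proof}

 We now pass to filtered objects.
 Exhausting a complex by bounded below subcomplexes with small terms is
a standard device; cf.~\cite{Neem,Sto0}.

\begin{prop} \label{orthogonality}
 For $Y^\bu$ as in Lemma~\ref{homotopy-lemma} and any complex $P^\bu$
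with terms in\/ $\Fil(\sE)$, the complex\/ $\Hom(P^\bu,Y^\bu)$ is acyclic.
\end{prop}

\begin{proof}
 Choose a filtration on each~$P^n$.
 Let $I$ be the poset of all bounded below subcomplexes
$N^\bu\subset P^\bu$ whose terms are cellular and belong to~$\sE$.
 Suppose given morphisms $S^n\rarrow P^n$ with $S^n\in\sE$ and $S^n=0$ for
$n<m$.
 Then some member of $I$ contains all their images: put $N^n=0$ for $n<m$,
and obtain $N^n$ for $n\ge m$ recursively by applying
Lemma~\ref{cellular-lemma}(b) to the morphism $S^n\oplus N^{n-1}
\rarrow P^n$ whose second component is the differential.
 Hence $I$ is directed and, as $\sE$ generates $\sK$, the union of its
members is~$P^\bu$.

 Apply Proposition~\ref{criterion} to this diagram and $D^\bu=Y^\bu$.
 Condition~(1) is Lemma~\ref{homotopy-lemma}.
 The union of any directed subset of $I$ has terms in $\Fil(\sE)$ by
Lemma~\ref{cellular-lemma}(a), and $Y^q\in\sB$ as an extension of
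$Z^{q+1}$ by~$Z^q$.
 So condition~(2) holds by Lemma~\ref{B-lemma}(b).
\end{proof}

\Section{The Periodicity Theorems}

 We keep the notation of Section~\ref{filtered-secn}.
 A short exact sequence $0\rarrow M\overset\iota\rarrow L
\overset\pi\rarrow M\rarrow0$ defines a \emph{periodic complex} $L^\bu$,
with $L$ in every degree and the differential~$\iota\pi$.
 This complex is acyclic, and its objects of cocycles are isomorphic
to~$M$.

\begin{thm} \label{first-thm}
 Let\/ $0\rarrow C\overset\iota\rarrow P\overset\pi\rarrow C\rarrow0$ be
an admissible short exact sequence in a locally coherent exact
category\/~$\sC$.
 If $P$ is a direct summand of an object of\/ $\Fil(\sC_\fp)$, then so
is~$C$.
\end{thm}

\begin{proof}
 Choose $P'$ with $P\oplus P'\in\Fil(\sE)$, and let $G\in\Fil(\sE)$ be
the coproduct of countably many copies of $P\oplus P'$.
 Then $P\oplus G\simeq G$.
 Adding the split sequence $0\rarrow G\rarrow G\oplus G\rarrow G\rarrow0$
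to the given one, we may assume that $P\in\Fil(\sE)$.

 By Lemma~\ref{B-lemma}(c), there is a monomorphism $j\colon C\rarrow B$
with $B\in\sB$ and the cokernel $F\in\Fil(\sE)$.
 We have $B\in\sC$, as $\sC$ is closed under extensions.
 Since $\Ext^2(F,B)=0$, the map $j^*\colon\Ext^1(B,B)\rarrow\Ext^1(C,B)$ is
surjective.
 So the pushout of our sequence along~$j$ is the pullback along~$j$ of
an extension of $B$ by~$B$.
 This yields a commutative diagram with exact rows
$$
 \xymatrix{
  0\ar[r] & C\ar[r]^\iota\ar[d]_j & P\ar[r]^\pi\ar[d]_f
  & C\ar[r]\ar[d]^j & 0 \\
  0\ar[r] & B\ar[r]^{\iota'} & Y\ar[r]^{\pi'} & B\ar[r] & 0.
 }
$$
 By Proposition~\ref{orthogonality}, the induced morphism of periodic
complexes $P^\bu\rarrow Y^\bu$ is null-homotopic.
 Thus $f=\iota'\pi'h+h'\iota\pi$ for some $h$, $h'\colon P\rarrow Y$.
 Composing with~$\iota$ and cancelling~$\iota'$, we get $j=\pi'h\iota$.

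 The pushout $W$ of $\iota$ and~$j$ fits into two short exact sequences
$$
 0\rarrow P\rarrow W\rarrow F\rarrow0
 \quad\text{and}\quad
 0\rarrow B\rarrow W\rarrow C\rarrow0.
$$
 The first one shows that $W\in\Fil(\sE)$.
 The second one is split by the morphism $(\pi'h,\id_B)\colon W\rarrow B$.
 Hence $C$ is a direct summand of~$W$.
\end{proof}

\begin{thm} \label{second-thm}
 Let\/ $\sC$ be a locally coherent exact category, embedded into
the category\/ $\sK$ of left exact functors\/
$(\sC_\fp)^\sop\rarrow\Ab$.
 If\/ $0\rarrow B\rarrow D\rarrow B\rarrow0$ is exact in\/ $\sK$, with
$B\in(\sC_\fp)^{\perp_1}$ and $D\in\sC^{\perp_1}$, then
$B\in\sC^{\perp_1}$.
\end{thm}

\begin{proof}
 Let $D^\bu$ be the periodic complex.
 For $X\in\sC$ we have $\Ext^1(X,D)=0$, so
$$
 H^n\Hom(X,D^\bu)\simeq
 \operatorname{coker}\bigl(\Hom(X,D)\to\Hom(X,B)\bigr)
 \simeq\Ext^1(X,B)
$$
for every~$n$.
 Write $X$ as a directed colimit of objects $X_i\in\sC_\fp$, viewed as
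one-term complexes.
 Condition~(1) of Proposition~\ref{criterion} holds because
$\Ext^1(X_i,B)=0$, and condition~(2) holds because all the objects $X_J$
lie in~$\sC$.
 Therefore $\Ext^1(X,B)=0$.
\end{proof}

\begin{rem}
 The last proof uses nothing from Section~\ref{filtered-secn}, and no
closure property of~$\sC$.
 It remains valid with $\sK$ an arbitrary Grothendieck category, an
arbitrary class of objects in place of $\sC_\fp$, and the class of their
directed colimits in place of~$\sC$.
\end{rem}

\begin{exs}
 (1)~For the category $\sC$ of flat modules over a ring, $\sK$ is
the category of all modules, and the direct summands of objects of
$\Fil(\sC_\fp)$ are the projective modules.
 Theorems~\ref{first-thm} and~\ref{second-thm} become the theorems
of~\cite{BG,Neem} and of~\cite{BCE} recalled in the Introduction.

 (2)~For the category $\sC$ of all right modules over a right coherent
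ring, Theorem~\ref{first-thm} becomes the fp-projective periodicity
theorem of~\cite{SarSt}.
\end{exs}

\appendix
\bigskip
\section*{Appendix. Standard Facts on Limits and Colimits}
\medskip
\setcounter{section}{1}
\setcounter{thm}{0}

 Let $\kappa$ be a regular cardinal and $\sM$ a category with
$\kappa$-directed colimits.
 The full subcategory $\sM_{<\kappa}$ of \emph{$\kappa$-presentable}
objects consists of those $S$ for which $\Hom(S,{-})$ commutes with such
colimits.
 For $\sT\subset\sM$, the $\kappa$-directed colimits of objects of $\sT$
form a full subcategory $\varinjlim_{(\kappa)}\sT$; the subscript is
omitted for $\kappa=\aleph_0$.
 One calls $\sM$ \emph{$\kappa$-accessible} if $\sM_{<\kappa}$ is
essentially small and $\sM=\varinjlim_{(\kappa)}\sM_{<\kappa}$.

\begin{lem} \label{ind-lemma}
 Let\/ $\sT\subset\sM_{<\kappa}$ be an essentially small full subcategory.
 Then\/ $\varinjlim_{(\kappa)}\sT$ is closed under $\kappa$-directed
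colimits in\/ $\sM$, and is naturally equivalent to the free completion\/
$\Ind_{(\kappa)}\sT$ of\/ $\sT$ under such colimits.
\end{lem}

\begin{proof}
 The inclusion of $\sT$ extends to a functor $\Ind_{(\kappa)}\sT
\rarrow\sM$ preserving $\kappa$-directed
colimits~\cite[Theorem~2.26]{AR}, with the essential image
$\varinjlim_{(\kappa)}\sT$.
 This functor is fully faithful, since the formula
$\Hom(\varinjlim_iS_i,\varinjlim_jT_j)=
\varprojlim_i\varinjlim_j\Hom(S_i,T_j)$ for $\kappa$-directed diagrams in
$\sT$ holds in both categories.
\end{proof}

\begin{lem}[Iwamura; see {\cite[Lemma~1.6]{AR}}] \label{iwamura}
 A directed poset of infinite cardinality\/ $\lambda$ is the union of
an increasing chain $(J_\alpha)_{\alpha<\lambda}$ of directed subsets of
cardinality less than\/~$\lambda$ such that
$J_\beta=\bigcup_{\alpha<\beta}J_\alpha$ for all limit ordinals
$\beta<\lambda$.
\end{lem}

\begin{lem}[cf.~\cite{Spal}] \label{tower}
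 Let $(Q_\alpha)_{\alpha<\lambda}$ be an inverse system of acyclic
complexes of abelian groups.
 Assume that the maps $Q_{\alpha+1}\rarrow Q_\alpha$ are surjective and
that $Q_\beta=\varprojlim_{\alpha<\beta}Q_\alpha$ for all limit ordinals
$\beta<\lambda$.
 Then\/ $\varprojlim_{\alpha<\lambda}Q_\alpha$ is acyclic.
\end{lem}

\begin{proof}
 Given a cocycle $(z_\alpha)$, we choose compatible $y_\alpha$ with
$dy_\alpha=z_\alpha$ by recursion, starting from any such~$y_0$.
 At limit ordinals the choice is forced.
 At a successor, lift $y_\alpha$ to $y\in Q_{\alpha+1}$.
 Then $z_{\alpha+1}-dy$ is a cocycle in the kernel of $Q_{\alpha+1}
\rarrow Q_\alpha$, which is acyclic.
 Write it as $dw$ with $w$ in this kernel, and put $y_{\alpha+1}=y+w$.
\end{proof}

\begin{lem}[Eklof; see {\cite[Lemma~1]{ET}} and
{\cite[Proposition~5.7]{StoICRA}}] \label{eklof}
 Let $B$ be an object of a Grothendieck category.
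 If $F$ is filtered by objects $S$ with\/ $\Ext^1(S,B)=0$, then\/
$\Ext^1(F,B)=0$.
\end{lem}

\bigskip
\end{document}
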